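# A short proof of the equivalence theorem for vector-valued general Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Defant, Marceca and Schoolmann proved that, for any frequency and any nonzero Banach space, Bohr's theorem on uniform convergence is equivalent to four structural properties of the space of bounded Dirichlet series. Their proof rests on Carleson's theorem, Riesz summability and cone summing operators. We give an elementary proof that uses none of these. If a certain inequality for scalar polynomials holds, partial summation gives all five properties. If it fails, a single gliding-hump series violates all five. We also give a short proof of their companion theorem on spaces with the analytic Radon–Nikodym property.

## 1. Introduction

### Definitions

Fix a frequency $\lambda$, that is, a sequence $0\le\lambda_1<\lambda_2<\cdots\to\infty$, and a complex Banach space $X\ne\{0\}$. A *series* is a formal sum $D=\sum a_ne^{-\lambda_ns}$ with $a_n\in X$, and a *polynomial* is a finite such sum. Put
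$$S_ND(s)=\sum_{n\le N}a_ne^{-\lambda_ns},\qquad \mathbb C_\theta=\{\operatorname{Re}s>\theta\},\qquad \|F\|_\infty=\sup_{s\in\mathbb C_0}\|F(s)\|.$$
We use the following spaces from [5], omitting $\lambda$ and $X$ from the notation.

* $\mathcal D_\infty^{\rm ext}$ consists of the series that converge on some half-plane and whose sum extends to a bounded holomorphic function $F$ on $\mathbb C_0$. We put $\|D\|_\infty=\|F\|_\infty$. The subspace $\mathcal D_\infty$ consists of those that converge on all of $\mathbb C_0$.

* $\mathcal H_\infty^\lambda(\mathbb C_0)$ consists of the bounded holomorphic $F:\mathbb C_0\to X$ that are uniformly almost periodic on every vertical line and whose Bohr coefficients
$$a_\xi(F)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^TF(\sigma+it)e^{\xi(\sigma+it)}\,dt$$
vanish for $\xi\notin\{\lambda_n\}$. These coefficients do not depend on $\sigma>0$. The norm is $\|F\|_\infty$, and $F$ is identified with $\sum a_{\lambda_n}(F)e^{-\lambda_ns}$.

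* Fix a compact abelian group $G$, a continuous homomorphism $\beta:\mathbb R\to G$ with dense range, and characters $h_n$ with $h_n(\beta(t))=e^{-i\lambda_nt}$. For $f\in L_1(G,X)$, write $f\sim\sum b_nh_n$ if $\hat f(h_n)=b_n$ and all other Fourier coefficients vanish. A series $D$ lies in $\mathcal H_p$ if some $f\in L_p(G,X)$ satisfies $f\sim\sum a_nh_n$, and then $\|D\|_{\mathcal H_p}=\|f\|_p$. It lies in $\mathcal H_p^+$ if for every $\sigma>0$ there is $f_\sigma\sim\sum a_ne^{-\lambda_n\sigma}h_n$, and $\|D\|_p^+:=\sup_{\sigma>0}\|f_\sigma\|_p<\infty$.

### The theorem

**Theorem A** ([5, Theorem 4.7]). *The following are equivalent.*

1. *Bohr's theorem holds: every $D\in\mathcal D_\infty^{\rm ext}$ converges uniformly on $\mathbb C_\varepsilon$ for every $\varepsilon>0$.*
2. *$\mathcal D_\infty$ is complete.*
3. *$\mathcal D_\infty=\mathcal H_\infty^+$.*
4. *$\mathcal D_\infty=\mathcal H_\infty^\lambda(\mathbb C_0)$.*
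5. *Bayart's Montel theorem holds: if a bounded sequence in $\mathcal D_\infty$ has a coefficientwise convergent subsequence, then some subsequence converges to a member of $\mathcal D_\infty$, uniformly on every $\mathbb C_\varepsilon$, $\varepsilon>0$.*

*The equalities in (3) and (4) are isometric whenever they hold as equalities of sets.*

We show that each statement is equivalent to the following condition, which does not involve $X$.

> **(P)** For every $\sigma>0$ there is $C_\sigma$ such that $|S_NP(\sigma)|\le C_\sigma\|P\|_\infty$ for all scalar polynomials $P$ and all $N$.

### Previous proofs

For $\lambda=(\log n)$ and $X=\mathbb C$, properties (1), (3) and (5) go back to Bohr, Hedenmalm–Lindqvist–Seip [12] and Bayart [1], respectively.

For general $\lambda$ and $X=\mathbb C$, the equivalence of (1)–(3) is due to Defant and Schoolmann [9, Theorem 5.1]. The difficulty is that (1) concerns only series that converge somewhere, while a member of a Hardy space might converge nowhere. They use a Carleson–Hunt theorem on $G$, which shows that $\sum a_nh_n(\omega)e^{-\lambda_ns}$ converges on $\mathbb C_0$ for almost every $\omega\in G$. The introduction of [5] says that this proof "seems highly non-trivial" because it needs Carleson's theorem.

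The proof of Theorem A in [5] combines that result with:

* the scalar Montel theorem [9, Theorem 5.8];
* the scalar identification of $\mathcal H_\infty$ with $\mathcal H^\lambda_\infty(\mathbb C_0)$ [10, Theorem 2.16];
* Bohr–Cahen formulas for Riesz means;
* a representation of $\mathcal H_p^+$ by cone summing operators [5, Theorem 3.3].

Later work of Bayart [2] and Debrouwere–Tranoy [6] simplifies the summability tools and gives new sufficient conditions on $\lambda$. I know of no earlier proof of the equivalence that avoids Carleson's theorem, even for $X=\mathbb C$.

### What is new

The theorem is not new, but the proof is. It uses none of the results above and treats scalar and vector coefficients together. The key step is Lemma 1, which replaces Carleson's theorem. We normalize the humps of a gliding-hump series to have height exactly one. The series then diverges *boundedly* at a point, so it converges to the right of that point and hypothesis (1) applies to it.

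Besides elementary analysis, we use only the uniqueness theorems for Fourier coefficients on $G$ and for Bohr coefficients of almost periodic functions [3]. Each says that a function whose coefficients all vanish is zero, and the vector versions follow by applying functionals. Both are already needed to regard the spaces above as spaces of series.

Several ingredients have precedents. Gliding humps go back to Lebesgue's and Fejér's divergent Fourier series, and Neder [13] used a block construction for specially built frequencies. Formula (3.2) below is Saksman's vertical convolution formula (see [2, Theorem 2.4] and [6]), and we prove the case we need. A criterion close to (P) appears in [5, Theorem 4.12], where its necessity is deduced from Theorem A.

Sections 2–4 contain the whole proof of Theorem A. Section 5 treats the other principal result of [5].

## 2. A boundedly divergent series

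We first record two elementary estimates. Suppose that $b_n\in X$ and $\|b_1+\dots+b_N\|\le A$ for all $N$. For $\operatorname{Re}z>0$ and $M>N\ge0$, partial summation gives
$$\Big\|\sum_{N<n\le M}b_ne^{-\lambda_nz}\Big\|
=\Big\|z\int_{\lambda_{N+1}}^\infty\Big(\sum_{\substack{N<n\le M\\ \lambda_n\le u}}b_n\Big)e^{-uz}\,du\Big\|
\le \frac{2A|z|}{\operatorname{Re}z}\,e^{-\lambda_{N+1}\operatorname{Re}z}.\tag{2.1}$$
In particular, a series with bounded partial sums at a real point $\sigma$ converges on $\mathbb C_\sigma$.

Next, the $n$th coefficient of a polynomial $P$ is the mean value of $P(it)e^{i\lambda_nt}$ over $\mathbb R$. Hence
$$\|a_n(P)\|\le\|P\|_\infty.\tag{2.2}$$

**Lemma 1.** *Suppose that (P) fails at $\sigma>0$. Then there is a scalar series $D\in\mathcal D_\infty^{\rm ext}$ that diverges at $\sigma$, although a subsequence $(S_{N_k}D)$ of its partial sums converges uniformly on $\mathbb C_0$.*

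*Proof.* For scalar polynomials put $\nu(P)=\max_N|S_NP(\sigma)|$. By assumption, $\nu$ is unbounded on $\{\|P\|_\infty\le1\}$. Fix $N$. If $\|P\|_\infty\le1$, then by (2.2) the polynomial $R=P-S_NP$ satisfies
$$\|R\|_\infty\le N+1,\qquad \nu(R)\ge\nu(P)-N.$$
Take $\nu(P)$ large and put $Q=R/\nu(R)$. Then $Q$ involves only indices $n>N$, has $\nu(Q)=1$, and has $\|Q\|_\infty$ as small as we please.

We can therefore choose inductively $0=N_0<N_1<\cdots$ and polynomials $Q_k$, involving only the indices $N_{k-1}<n\le N_k$, such that
$$\|Q_k\|_\infty\le2^{-k},\qquad \nu(Q_k)=1.$$
Let $D$ be the series obtained by writing out $Q_1+Q_2+\cdots$. Then $S_{N_k}D=Q_1+\dots+Q_k$ converges uniformly on $\mathbb C_0$ to a bounded holomorphic function $F$. For $N_{k-1}<N\le N_k$,
$$S_ND(\sigma)=S_{N_{k-1}}D(\sigma)+S_NQ_k(\sigma).$$
In every block the last term has modulus $1$ for some $N$, so $D$ diverges at $\sigma$. Both terms on the right have modulus at most $1$, so $D$ converges on $\mathbb C_\sigma$ by (2.1). Its sum there is $\lim_kS_{N_k}D=F$. Thus $D\in\mathcal D_\infty^{\rm ext}$. ∎

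## 3. Approximation by polynomials

The two lemmas of this section are routine and hold for every frequency.

Let $\mathcal B$ be the closure of the set of $X$-valued polynomials with $\|P\|_\infty\le1$, in the metrizable topology of coefficientwise norm convergence.

For $f\in L_1(G,X)$ put $\tau_tf=f(\,\cdot\,\beta(t))$. The map $t\mapsto\tau_tf$ is continuous into $L_1(G,X)$. For a probability density $\kappa$ on $\mathbb R$, put
$$f*\kappa=\int_{\mathbb R}\tau_tf\,\kappa(t)\,dt,\qquad \hat\kappa(\xi)=\int_{\mathbb R} e^{-i\xi t}\kappa(t)\,dt.$$
Since $f*\kappa$ is an average of translates of $f$, for $f\sim\sum b_nh_n$ we have
$$f*\kappa\sim\sum\hat\kappa(\lambda_n)b_nh_n,\qquad \|f*\kappa\|_p\le\|f\|_p\quad(1\le p\le\infty).\tag{3.1}$$

We use the probability densities $K(t)=\frac3{2\pi}\big(\frac{\sin t}t\big)^4$ and $K_j(t)=jK(jt)$. All that matters is that $\int|t|K(t)\,dt<\infty$ and that $\hat K$ has compact support.

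**Lemma 2.** *The closed unit balls of $\mathcal D_\infty^{\rm ext}$, $\mathcal H_\infty^\lambda(\mathbb C_0)$ and $\mathcal H_\infty^+$ are contained in $\mathcal B$.*

*Proof.* Let $D=\sum a_ne^{-\lambda_ns}$ lie in one of these balls. The polynomials
$$P_j(s)=\sum_n\hat K(\lambda_n/j)\,a_ne^{-\lambda_ns}$$
tend to $D$ coefficientwise, so it suffices to show that $\|P_j\|_\infty\le1$. In the first two cases, let $F$ be the function associated with $D$. The bound then follows from the identity
$$P_j(s)=\int_{\mathbb R}F(s+it)K_j(t)\,dt\qquad(s\in\mathbb C_0),\tag{3.2}$$
which we now verify.

*The case $\mathcal D_\infty^{\rm ext}$.* Suppose that $D$ converges at $\theta>0$, and fix $s\in\mathbb C_\theta$. By (2.1), $\|S_MD(s+it)\|=O(1+|t|)$ uniformly in $M$. Dominated convergence permits termwise integration and gives (3.2) on $\mathbb C_\theta$. Both sides are holomorphic on $\mathbb C_0$, so they agree there.

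*The case $\mathcal H_\infty^\lambda(\mathbb C_0)$.* On each vertical line, the right side of (3.2) is continuous and inherits every $\varepsilon$-almost period of $F$. It is therefore almost periodic. By Fubini's theorem and dominated convergence, its Bohr coefficients are $\hat K(\xi/j)a_\xi(F)$. These are also the Bohr coefficients of $P_j$, so (3.2) follows by uniqueness.

*The case $\mathcal H_\infty^+$.* By (3.1) and uniqueness, the continuous function $\sum\hat K(\lambda_n/j)a_ne^{-\lambda_n\sigma}h_n$ equals $f_\sigma*K_j$ almost everywhere. Its norm is thus at most $1$ almost everywhere, and hence everywhere. Its value at $\beta(t)$ is $P_j(\sigma+it)$. ∎

Lemma 2, (2.2) and scaling give
$$\|a_n(D)\|\le\|D\|_\infty\qquad(D\in\mathcal D_\infty^{\rm ext}).\tag{3.3}$$
In particular, a member of $\mathcal D_\infty^{\rm ext}$ is determined by its associated function.

**Lemma 3.** *Suppose that polynomials $T_k$ converge coefficientwise to $D$, and uniformly on every $\mathbb C_\varepsilon$, $\varepsilon>0$, to a function $F$ bounded on $\mathbb C_0$. Then $F\in\mathcal H_\infty^\lambda(\mathbb C_0)$ and its series is $D$. Moreover, $D\in\mathcal H_\infty^+$ and $\|D\|_\infty^+=\|F\|_\infty$.*

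*Proof.* Holomorphy, almost periodicity and mean values pass to uniform limits. This proves the first assertion.

Fix $\sigma>0$. The continuous function $\sum_na_n(T_k)e^{-\lambda_n\sigma}h_n$ takes the value $T_k(\sigma+it)$ at $\beta(t)$. Since $\beta(\mathbb R)$ is dense, these functions converge uniformly on $G$. Their limit satisfies $f_\sigma\sim\sum a_n(D)e^{-\lambda_n\sigma}h_n$ and $\sup_G\|f_\sigma\|=\sup_t\|F(\sigma+it)\|$. Now take the supremum over $\sigma$. ∎

## 4. Proof of Theorem A

### If (P) fails, all five statements fail

Multiply the series of Lemma 1 by a nonzero vector of $X$ and call the result $D$. Let $F$ be its associated function, which is the uniform limit on $\mathbb C_0$ of $T_k=S_{N_k}D$.

Since $D\in\mathcal D_\infty^{\rm ext}\setminus\mathcal D_\infty$, statement (1) fails. By Lemma 3, $D$ belongs to $\mathcal H_\infty^+$ and to $\mathcal H_\infty^\lambda(\mathbb C_0)$, so (3) and (4) fail.

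The sequence $(T_k)$ is Cauchy in $\mathcal D_\infty$ and converges coefficientwise. Either (2) or (5) would therefore give a member of $\mathcal D_\infty$ with sum $F$. By (3.3) that member would be $D$, which is impossible. So (2) and (5) fail.

### If (P) holds, all five statements hold

Let $P$ be an $X$-valued polynomial with $\|P\|_\infty\le1$. Apply (P) to the scalar polynomials $s\mapsto x^*(P(s+w))$, where $\|x^*\|\le1$ and $\operatorname{Re}w\ge0$. This gives
$$\|S_NP(s)\|\le C_\sigma\qquad(\operatorname{Re}s\ge\sigma).$$
For each $N$ this inequality involves only finitely many coefficients, so it holds for every $D\in\mathcal B$ in place of $P$. Now (2.1), with $b_n=a_ne^{-\lambda_n(s-\sigma)}$ and $z=\sigma$, yields
$$\|S_MD(s)-S_ND(s)\|\le2C_\sigma e^{-\sigma\lambda_{N+1}}\qquad(D\in\mathcal B,\ M>N,\ \operatorname{Re}s\ge2\sigma).$$
Since $\sigma>0$ is arbitrary, we obtain two conclusions.

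* **(a)** Every $D\in\mathcal B$ converges uniformly on every $\mathbb C_\varepsilon$.
* **(b)** If $D_j\in\mathcal B$ and $D_j\to D$ coefficientwise, then $D\in\mathcal B$ and $D_j(s)\to D(s)$ uniformly on every $\mathbb C_\varepsilon$.

For (b), recall that $\mathcal B$ is closed, and note that for $\operatorname{Re}s\ge2\sigma$,
$$\|D_j(s)-D(s)\|\le\sum_{n\le N}\|a_n(D_j)-a_n(D)\|+4C_\sigma e^{-\sigma\lambda_{N+1}}.$$
Let $j\to\infty$ and then $N\to\infty$.

Applying (b) to approximating polynomials shows that the sum of each $D\in\mathcal B$ is bounded by $1$ on $\mathbb C_0$. Together with Lemma 2, this proves that **$\mathcal B$ is the closed unit ball of $\mathcal D_\infty$**. The five statements now follow by scaling.

Statement (1) follows from Lemma 2 and (a). Statement (5) follows from (b).

For (2), a Cauchy sequence in $\mathcal D_\infty$ is bounded, and it converges coefficientwise by (3.3). By (b) it converges pointwise on $\mathbb C_0$ to a member of $\mathcal D_\infty$. Being uniformly Cauchy, it converges uniformly.

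For (3) and (4), Lemma 2 shows that $\mathcal H_\infty^+$ and $\mathcal H_\infty^\lambda(\mathbb C_0)$ are contained in $\mathcal D_\infty$. Conversely, if $D\in\mathcal D_\infty$, then by (a) Lemma 3 applies with $T_k=S_kD$. It gives the reverse inclusions and the equality of norms. ∎

**Remark.** The proof also shows that uniform convergence in (1) may be replaced by pointwise convergence. That is, Bohr's theorem holds if and only if $\mathcal D_\infty^{\rm ext}=\mathcal D_\infty$.

## 5. The analytic Radon–Nikodym property

The other principal result of [5] allows $\mathcal H_\infty^+$ to be replaced by $\mathcal H_\infty$ in (3) for a large class of spaces, including $X=\mathbb C$. We include a proof, which together with Theorem A recovers the scalar theorem of [9] in full.

We use the standard $H^1$ form of the *analytic Radon–Nikodym property* (ARNP); see [4] and [7, Chapter 23]. Let $d\zeta$ be normalized measure on the circle $\mathbb T$. The space $X$ has ARNP if, whenever $g:\mathbb D\to X$ is holomorphic and
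$$\|g\|_{H^1}:=\sup_{0<r<1}\int_{\mathbb T}\|g(r\zeta)\|\,d\zeta<\infty,$$
the functions $g(r\,\cdot)$ converge in $L_1(\mathbb T,X)$ as $r\to1$.

**Theorem B** ([5, Theorem 3.6]). *If $X$ has ARNP, then $\mathcal H_p^+=\mathcal H_p$ isometrically for every frequency and every $1\le p\le\infty$.*

As in [8] and [5], we find one boundary value of the family of translates of $D$. The Fubini step below is the argument behind Dowling's theorem [11] that ARNP passes to Bochner spaces. The gain here is more modest than for Theorem A. Working in $L_1$ treats all $p$ at once, and needs neither cone summing operators nor a theorem on horizontal limits.

*Proof.* Apply (3.1) with the Poisson kernel $\kappa(t)=\sigma/(\pi(\sigma^2+t^2))$, for which $\hat\kappa(\xi)=e^{-\sigma|\xi|}$. This shows that $\mathcal H_p\subset\mathcal H_p^+$ and $\|D\|_p^+\le\|D\|_{\mathcal H_p}$.

Conversely, let $\|D\|_p^+\le1$ and put $U(\sigma+it)=\tau_tf_\sigma$. Then
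$$U(z)\sim\sum a_ne^{-\lambda_nz}h_n,\qquad \|U(z)\|_1\le\|U(z)\|_p\le1\qquad(z\in\mathbb C_0).$$
The finite sums $U(z)*K_j=\sum\hat K(\lambda_n/j)a_ne^{-\lambda_nz}h_n$ are holomorphic $L_1(G,X)$-valued functions of $z$, bounded by $1$. They converge pointwise to $U$ by continuity of translation. By Cauchy's formula and dominated convergence, $U:\mathbb C_0\to L_1(G,X)$ is holomorphic.

Let $\psi(w)=(1-w)/(1+w)$ and expand $U(\psi(w))=\sum_mc_mw^m$ on $\mathbb D$. Cauchy's estimates give $\|c_m\|_1\le1$. Hence, for almost every $\omega\in G$, we have $\sum\|c_m(\omega)\|r^m<\infty$ for all $0<r<1$, and $g_\omega(w)=\sum c_m(\omega)w^m$ is holomorphic on $\mathbb D$. Its integral means increase with $r$, since $\|g_\omega\|$ is subharmonic. Monotone convergence and Fubini's theorem give
$$\int_G\|g_\omega\|_{H^1}\,d\omega=\lim_{r\to1}\int_{\mathbb T}\|U(\psi(r\zeta))\|_1\,d\zeta\le1.$$
Thus ARNP applies to almost every $g_\omega$. By dominated convergence, with majorant $2\|g_\omega\|_{H^1}$,
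$$\int_{\mathbb T}\|U(\psi(r\zeta))-U(\psi(r'\zeta))\|_1\,d\zeta
=\int_G\|g_\omega(r\,\cdot)-g_\omega(r'\,\cdot)\|_{L_1(\mathbb T,X)}\,d\omega\longrightarrow0$$
as $r,r'\to1$.

Choose $r_j\uparrow1$ so that these integrals, for $(r,r')=(r_j,r_{j+1})$, are summable. Then for some $\zeta\in\mathbb T\setminus\{-1\}$ the points $z_j=\psi(r_j\zeta)$ satisfy
$$\sum_j\|U(z_{j+1})-U(z_j)\|_1<\infty.$$
So $U(z_j)$ converges in $L_1(G,X)$ and almost everywhere to some $f$. We have $\|f\|_p\le1$, by Fatou's lemma if $p<\infty$ and directly if $p=\infty$.

Finally, $z_j\to\psi(\zeta)=it_0$ for some real $t_0$, so $f\sim\sum a_ne^{-i\lambda_nt_0}h_n$. Hence $\tau_{-t_0}f\sim\sum a_nh_n$. Thus $D\in\mathcal H_p$ and $\|D\|_{\mathcal H_p}\le1$. ∎
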